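\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\id}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ol}{{\overline{\lambda}}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}
\title[A short proof of the expansion theorem]{A Short Proof of the Expansion Theorem for First-Order Systems with Distributional Coefficients}
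\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghatasheh and Weikard on the spectral transformation for the system $Ju'+qu=wf$, whose coefficients $q$ and $w$ are distributions of order zero.
Both endpoints may be singular and no definiteness condition is imposed.
The inverse transformation is defined first, from one matrix solution with a point source, and is isometric by construction.
A single estimate then shows that it is onto and identifies it with the usual integral.
The set of parameters at which initial value problems may fail to be uniquely solvable is only required to avoid the real line.
An appendix states the standard facts which are used without proof.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with eigenfunction expansions for the system
$$Ju'+qu=wf$$
on an interval $(a,b)$.
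Here $J$ is an invertible skew-Hermitian matrix, while $q$ and $w$ are matrices of distributions of order zero,\footnote{These are measures on every compact subinterval, and we call them measures for short. See Appendix \ref{A.1}.} the first Hermitian and the second non-negative.
Ghatasheh and Weikard \cite[Theorem 5.11]{GW} proved that every self-adjoint relation associated with this system is diagonalized by an integral transform with values in $L^2(\nu)$, where $\nu$ is the measure of its $M$-function.
Our aim is a simpler proof of their result, which appears below as Theorem \ref{t:main}.

Expansions for singular problems go back to Weyl \cite{Weyl}, and two of the established ways to obtain them are relevant here.
The first extracts the measure from Green's function.
It is taken by Eckhardt and Teschl \cite{ET} for Sturm-Liouville equations with measure coefficients, by Mogilevskii \cite{Mog} for systems with locally integrable coefficients, and in \cite{GW}, whose authors follow lecture notes of Bennewitz.
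The proof in \cite{GW} computes the adjoint of the minimal relation, describes the self-adjoint relations by boundary conditions, and constructs Green's function from these conditions.
It then obtains Parseval's identity from contour integrals which cross the spectrum, and ends with a separate proof that the transform is onto.
Redolfi and Weikard \cite{RW1,RW2} carried this theory over to systems without unique continuation, which we do not consider.

The second way is Krein's method of directing functionals \cite{Krein}, see also \cite[Appendix II]{AG}.
Langer and Textorius \cite{LT78,LT84} extended it to relations, and Derkach \cite{Der} gives a recent account for canonical systems.
In Krein's argument one chooses auxiliary functions adapted to a bounded interval of the spectral axis, builds a measure on that interval, and checks that the pieces fit together.
The outcome is Parseval's identity.
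Surjectivity takes a further argument (see, e.g., Lesch and Malamud \cite[Section 3]{LM}), and so does the identification of the measure with that of the $M$-function.

We begin instead with the inverse transform.
In essence, we solve $J\Psi'+q\Psi=iw\Psi+\delta_{x_0}\id$ and use the columns of $\Psi$ as generating vectors for the whole spectral axis.
Their spectral measure, multiplied by $t^2+1$, is the measure of the $M$-function, and the functional calculus applied to them gives an isometry $\mc G$ from $L^2(\nu)$ into $L^2(w)$.
What remains is to show that $\mc G$ sends the integral transform of $f$ back to $f$, up to the multivalued part of the relation.
This is Lemma \ref{L:key}, and it yields Parseval's identity, surjectivity, and the inversion formula together.
None of the steps of \cite{GW} listed above is needed, and no result of that paper is assumed.

Several ingredients are borrowed.
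The setting, including balanced solutions and the projection $P$, is that of \cite{GW}.
The idea behind Lemma \ref{L:key}, that a function whose transform vanishes at $t$ has a very small spectral component near $t$, is Krein's.
Equation \eqref{Q} is the familiar $Q$-function identity (see \cite{LT77}), and the way we pass from it to an integral representation is standard.
So is the model of a self-adjoint operator built on generating vectors \cite{AG}.
Our contribution is to combine them by means of $\Psi$, so that one construction does all the work.

A few words on notation.
Vectors are columns, $A^*$ is the conjugate transpose of $A$, and $\id$ is the identity.
Scalar products are linear in the second argument.
For matrix-valued functions $\<A,B\>$ is the matrix of scalar products of their columns, and other statements about such functions are also meant column by column.
We write $\chi_B$ for the indicator function of $B$ and put $\sgn 0=0$.

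\section{Differential equations with distributional coefficients}
\subsection{Existence and uniqueness}
A function $u$ of locally bounded variation has one-sided limits $u^\pm$, and it is \emph{balanced} if $u=(u^++u^-)/2$.
Solutions are always understood to be balanced functions of locally bounded variation.
We abbreviate $\ell u=Ju'+qu$ and set
$$\Lambda=\big\{\la\in\bb C: 2J\pm(\la w-q)(\{x\})\text{ is singular for some $x$ and some sign}\big\}.$$
The following hypothesis is in force throughout.

\begin{hyp}\label{H}
The matrix $J\in\bb C^{n\times n}$ is invertible and $J^*=-J$.
The $n\times n$ matrix measures $q$ and $w$ on $(a,b)$ satisfy $q^*=q$ and $w\geq0$.
The set $\Lambda$ contains no real number.
\end{hyp}

Hypotheses 3.1 and 5.1 of \cite{GW} ask for this and, in addition, that $\Lambda$ be closed and consist of isolated points.
Taking adjoints shows that $\Lambda$ is invariant under conjugation.
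It is also countable, since each determinant in question is a polynomial in $\la$ which does not vanish at $0$ and is constant unless $w(\{x\})\neq0$.

The next lemma is known (see \cite[Section 2]{GW} and the references given there), but its proof is brief.
In this section $I$ denotes an open interval with compact closure in $(a,b)$, and $\BV^\#(I)^n$ is the space of balanced functions of bounded variation from $I$ to $\bb C^n$.

\begin{lem}\label{L:ivp}
Suppose $\la\notin\Lambda$, $c\in I$, $\eta\in\bb C^n$, and $g$ is a finite $\bb C^n$-valued measure on $I$.
Then exactly one $u\in\BV^\#(I)^n$ satisfies $\ell u=\la wu+g$ and $u(c)=\eta$.
\end{lem}

\begin{proof}
Write the equation as $u'=ru+J^{-1}g$ with $r=J^{-1}(\la w-q)$.
Divide $I$ by finitely many points, $c$ among them, so that the total variation of $r$, measured in the operator norm, is at most $1/2$ on each of the remaining open intervals.
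On such an interval $(y,z)$ the solutions with $u^+(y)=\zeta$ are the bounded Borel functions for which
$$u(x)=\zeta+\frac12\int\big(\chi_{(y,x)}+\chi_{(y,x]}\big)(ru+J^{-1}g).$$
The right-hand side is a contraction in the supremum norm, so there is exactly one.
The same is true if $u^-(z)$ is prescribed instead.
At a dividing point $y$ the equation and the balancing condition together say that
$$2Ju^\pm(y)=\big(2J\pm(\la w-q)(\{y\})\big)u(y)\pm g(\{y\}).$$
As $\la\notin\Lambda$, each of $u^-(y)$, $u(y)$, $u^+(y)$ determines the other two.
Starting from $c$ we therefore construct $u$, in only one way, in finitely many steps.
\end{proof}

By exhaustion, initial value problems are uniquely solvable on $(a,b)$ and on each of its open subintervals.
We fix a point $x_0$ where neither $q$ nor $w$ has mass and write $\delta$ for the unit mass at $x_0$.
For $\la\notin\Lambda$ let $U(\cdot,\la)$ be the matrix solution of $\ell U=\la wU$ with $U(x_0,\la)=\id$.

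\begin{lem}\label{L:lip}
If $x_0\in I$ and $t\in\bb R$, then $\sup_{x\in I}|U(x,s)-U(x,t)|=O(|s-t|)$ as $s\to t$ in $\bb R$.
In particular, $U$ is a locally bounded Borel function on $(a,b)\times\bb R$.
\end{lem}

\begin{proof}
With the norm $|u(x_0)|+|u'|(I)$, which dominates the supremum norm, $\BV^\#(I)^n$ is a Banach space.
By Lemma \ref{L:ivp} the operator $L_su=(u(x_0),\ell u-swu)$ is a bounded bijection from this space onto the product of $\bb C^n$ with the space of finite measures on $I$.
Thus it has a bounded inverse.
Since $L_s$ is an affine function of $s$, the Neumann series gives $\|L_s^{-1}-L_t^{-1}\|=O(|s-t|)$.
Now use $U(\cdot,s)\eta=L_s^{-1}(\eta,0)$.
The last claim holds because $s\mapsto U(\cdot,s)$ is then a continuous map into the bounded Borel functions on $I$.
\end{proof}

\subsection{Compactly supported solutions}
For balanced functions the product rule \eqref{product} gives $(u^*Jv)'=u^*\ell v-(\ell u)^*v$.
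Hence
\begin{equation}\label{parts}
\int u^*\ell v=\int(\ell u)^*v\qquad\text{if $u$ or $v$ has compact support.}
\end{equation}

Let $N_0=\{u(x_0):\ell u=0,\ wu=0\}$ and let $P$ be the orthogonal projection of $\bb C^n$ onto $N_0^\perp$.
Let $\mc L^2_c(w)$ consist of the compactly supported functions in $\mc L^2(w)$.
For such a function $f$ and $\la\notin\Lambda$ put
$$\hat f(\la)=\int U(\cdot,\ol)^*wf.$$

\begin{lem}\label{L:compact}
Suppose $\la\notin\Lambda$.
\begin{enumerate}
\item The set $\{\hat f(\la):f\in\mc L^2_c(w)\}$ equals $\ran P$.
\item For each $f\in\mc L^2_c(w)$ there is a compactly supported solution $v$ of
$$\ell v=w(\la v+f)-\hat f(\la)\delta.$$
It satisfies $-2Jv(x_0)=\int\sgn(\cdot-x_0)U(\cdot,\ol)^*wf$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A vector $\eta$ is orthogonal to all $\hat f(\la)$ if and only if $u=U(\cdot,\ol)\eta$ satisfies $wu=0$.
In that case $\ell u=0$, so $\eta\in N_0$.
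Conversely, if $\eta\in N_0$, the function which witnesses this solves the same initial value problem as $u$.
Hence it equals $u$, and $wu=0$.

(2) By existence and uniqueness, $\ell v=w(\la v+f)$ has a solution which vanishes near $a$ and one which vanishes near $b$.
Let $v$ be the first to the left of $x_0$, the second to the right, and balanced at $x_0$.
Then $\ell v=w(\la v+f)-\xi\delta$ for some vector $\xi$.
Equation \eqref{parts} with $u=U(\cdot,\ol)$ gives $\xi=\hat f(\la)$.
The last claim is \eqref{parts} with $u=\sgn(\cdot-x_0)U(\cdot,\ol)$, for which $u(x_0)=0$ and $\ell u=\ol wu+2J\delta$.
\end{proof}

\section{Self-adjoint relations and Lagrange's identity}
The maximal relation $T_{\max}\subset L^2(w)\times L^2(w)$ consists of the pairs which have representatives $u$ and $f$ such that $u$ is a solution of $\ell u=wf$.
From now on $T$ is a fixed self-adjoint restriction of $T_{\max}$.
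Its multivalued part $\mc H_\infty$, the projection $\bb P$ onto $\mc H_0=\mc H_\infty^\perp$, the operator part $T_0$, the spectral projections $\pi(B)$, and the resolvent $R_\la$ are described in Appendix \ref{A.2}.
We use the same letter for a function and its class.

We shall need solutions which behave near $a$ and $b$ as $T$ requires but may have a source at $x_0$.

\begin{defn}
Consider triples $(u,f,\xi)\in\mc L^2(w)\times\mc L^2(w)\times\bb C^n$ in which $u$ is a solution of $\ell u=wf+\xi\delta$.
Such a triple is of the \emph{first kind} if $\xi=0$ and $(u,f)\in T$.
It is of the \emph{second kind} if $u$ has compact support.
A sum of two triples, one of each kind, is called \emph{admissible}.
\end{defn}

The admissible triples form a vector space.
Since $T\subset T_{\max}$, every element of $T$ is represented by a triple of the first kind.

\begin{lem}\label{L:lagrange}
Any two admissible triples $(u,f,\xi)$ and $(v,g,\eta)$ satisfy
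\begin{equation}\label{lagrange}
\<u,g\>+u(x_0)^*\eta=\<f,v\>+\xi^*v(x_0).
\end{equation}
If $(u,f,0)$ is admissible, then $(u,f)\in T$.
\end{lem}

\begin{proof}
If both triples are of the first kind, \eqref{lagrange} is the symmetry of $T$.
If one is of the second kind, it is \eqref{parts}.
The general case follows by additivity.
Taking $\xi=0$ and letting $(v,g,0)$ run through the triples of the first kind we get $(u,f)\in T^*=T$.
\end{proof}

\section{The spectral transformation}
\subsection{The \texorpdfstring{$M$}{M}-function}
We first say which function is meant.

\begin{defn}\label{D:M}
The \emph{$M$-function} of $T$ is the analytic function $M:\bb C\setminus\bb R\to\bb C^{n\times n}$ with the following property.
For non-real $\la\notin\Lambda$ the matrix $M(\la)$ vanishes on $N_0$, and
\begin{equation}\label{Mdef}
M(\la)\hat f(\la)=Pu(x_0)+\frac12PJ^{-1}\int\sgn(\cdot-x_0)U(\cdot,\ol)^*wf
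\end{equation}
whenever $f\in\mc L^2_c(w)$ and $(u,\la u+f,0)$ is of the first kind.
\end{defn}

Since $\Lambda$ is countable, Lemma \ref{L:compact}(1) shows that there is at most one such function.
Its existence is proved below.
It is the function of \cite[Section 5.2]{GW}.
Indeed, let $\xi_-$ and $\xi_+$ be the contributions of $(a,x_0)$ and $(x_0,b)$ to $\hat f(\la)$.
In \cite{GW} the representative $u$ of $R_\la f$ is normalized by $Pu(x_0)=u(x_0)$, and this value is written as $H_-\xi_-+H_+\xi_+$.
Then $M(\la)$ is defined to be $0$ on $N_0$ and $P(H_\pm\pm\frac12J^{-1})$ on the vectors $\xi_\pm$.
Adding the last two prescriptions gives \eqref{Mdef}.

\begin{lem}\label{L:psi}
There is an $n\times n$ matrix function $\Psi$ for which $(\Psi,i\Psi,P)$ is admissible.
For every non-real $\la$ the element $\Psi+(\la-i)R_\la\Psi$ has a representative $\Psi_\la$ for which $(\Psi_\la,\la\Psi_\la,P)$ is admissible.
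\end{lem}

\begin{proof}
Suppose $(Z,G,P)$ is admissible.
Choose a representative $Y$ of $R_\la(\la Z-G)$ such that $(Y,\la Y+\la Z-G,0)$ is of the first kind.
Adding the two triples shows that $(Z+Y,\la(Z+Y),P)$ is admissible.

Lemma \ref{L:compact}, used at the parameter $0$, provides a triple $(Z,G,P)$ of the second kind.
The observation just made, with $\la=i$, turns it into $(\Psi,i\Psi,P)$.
Applied to this new triple it produces $\Psi_\la$.
\end{proof}

We fix $\Psi=\Psi_i$ and define a non-negative matrix measure on $\bb R$ by
\begin{equation}\label{nu}
\nu(dt)=(t^2+1)\<\Psi,\pi(dt)\Psi\>.
\end{equation}

\begin{lem}\label{L:M}
The $M$-function exists and equals $P\Psi_\la(x_0)$.
There are matrices $A\geq0$ and $C=C^*$ such that
\begin{equation}\label{nev}
M(\la)=A\la+C+\int\Big(\frac1{t-\la}-\frac t{t^2+1}\Big)\nu(dt).
\end{equation}
Thus \eqref{nu} is the measure generated by $M$.
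\end{lem}

\begin{proof}
Put $M(\la)=P\Psi_\la(x_0)$ and let $\la$ and $\mu$ be non-real.
If $(h,\la h,\eta)$ is admissible and $P\eta=\eta$, then \eqref{lagrange}, with $(\Psi_\mu,\mu\Psi_\mu,P)$ as the first triple, reads
\begin{equation}\label{h}
Ph(x_0)-M(\mu)^*\eta=(\la-\ov\mu)\<\Psi_\mu,h\>.
\end{equation}
In particular,
\begin{equation}\label{Q}
M(\la)-M(\mu)^*=(\la-\ov\mu)\<\Psi_\mu,\Psi_\la\>.
\end{equation}
For $\mu=i$ this becomes
$$M(\la)=C+\la\<\Psi,\Psi\>+(\la^2+1)\<\Psi,R_\la\Psi\>$$
with $C=M(i)^*+i\<\Psi,\Psi\>$.
Equation \eqref{Q} for $\la=\mu=i$ shows that $C=C^*$.
The spectral theorem and the identity
$$\la+\frac{\la^2+1}{t-\la}=(t^2+1)\Big(\frac1{t-\la}-\frac t{t^2+1}\Big)$$
now give \eqref{nev} with $A=\<\Psi,(\id-\bb P)\Psi\>$.
In particular, $M$ is analytic.

It remains to check Definition \ref{D:M}.
By \eqref{Q} we have $M(\la)=M(\ol)^*=\Psi_\ol(x_0)^*P$, which vanishes on $N_0$.
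Let $f$ and $u$ be as in \eqref{Mdef} and take $v$ from Lemma \ref{L:compact}(2).
With $h=u-v$ the triple $(h,\la h,\hat f(\la))$ is admissible.
Hence \eqref{h} for $\mu=\ol$ gives $M(\la)\hat f(\la)=Pu(x_0)-Pv(x_0)$.
Inserting the value of $v(x_0)$ we obtain \eqref{Mdef}.
\end{proof}

\subsection{The spectral transformation}
Let $\psi_1,\dots,\psi_n$ be the columns of $\Psi$.
For a bounded, compactly supported Borel function $\varphi:\bb R\to\bb C^n$ define
$$\mc G\varphi=\sum_{j=1}^n\int(t-i)\varphi_j(t)\,\pi(dt)\psi_j.$$
By the spectral theorem and \eqref{nu},
$$\|\mc G\varphi\|^2=\sum_{j,k=1}^n\int\ov{\varphi_j(t)}\varphi_k(t)(t^2+1)\<\psi_j,\pi(dt)\psi_k\>=\|\varphi\|_\nu^2.$$
These functions are dense in $L^2(\nu)$.
Therefore $\mc G$ extends to an isometry from $L^2(\nu)$ into $\mc H_0$, and
\begin{equation}\label{inter}
\pi(B)\mc G\varphi=\mc G(\chi_B\varphi)
\end{equation}
for all $\varphi\in L^2(\nu)$ and all Borel sets $B$.

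The following lemma is the heart of the proof.

\begin{lem}\label{L:key}
If $f\in\mc L^2_c(w)$, then $\hat f|_{\bb R}\in L^2(\nu)$ and $\mc G\hat f=\bb Pf$.
\end{lem}

\begin{proof}
By Lemma \ref{L:lip} we have $|\hat f(s)-\hat f(t)|=O(|s-t|)$ at each real $t$, so $\hat f$ is continuous on $\bb R$.
Let $K$ be a bounded open interval and put
$$z=\pi(K)f-\mc G(\chi_K\hat f).$$
We claim that $z=0$.

Fix $t\in K$, set $\xi=\hat f(t)=P\xi$, and take $v$ from Lemma \ref{L:compact}(2) with $\la=t$.
The triples $(v,tv+f,-\xi)$ and $(\Psi\xi,i\Psi\xi,\xi)$ are admissible, and their sources cancel when they are added.
By Lemma \ref{L:lagrange},
$$(v+\Psi\xi,\ tv+f+i\Psi\xi)\in T.$$
Let $B=[t-\eps,t+\eps]\subset K$.
Applying \eqref{reduce} to this pair we find
$$\pi(B)f-(T_0-t)\pi(B)v=(T_0-i)\pi(B)\Psi\xi=\mc G(\chi_B\xi).$$
In view of \eqref{inter} this means that
$$\pi(B)z=(T_0-t)\pi(B)v-\mc G\big(\chi_B(\hat f-\xi)\big).$$
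Consequently
$$\|\pi(B)z\|\leq\eps\|v\|+\big(\tr\nu(K)\big)^{1/2}\sup_{s\in B}|\hat f(s)-\hat f(t)|=O(\eps).$$

Now consider $\sigma(s)=\|\pi((-\infty,s))z\|^2$.
For $|s-t|\leq\eps$ we have $|\sigma(s)-\sigma(t)|\leq\|\pi(B)z\|^2=O(\eps^2)$.
Thus $\sigma'(t)=0$.
Since this holds at every $t\in K$, the function $\sigma$ is constant on $K$.
But $z=\pi(K)z$, so the limits of $\sigma$ at the two ends of $K$ are $0$ and $\|z\|^2$.
Hence $z=0$.

It follows that $\|\chi_K\hat f\|_\nu=\|\pi(K)f\|\leq\|f\|$.
Letting $K$ increase to $\bb R$ we get first $\hat f\in L^2(\nu)$ and then $\mc G\hat f=\bb Pf$.
\end{proof}

We now define $\mc F=\mc G^*:L^2(w)\to L^2(\nu)$.

\begin{lem}\label{L:unitary}
The map $\mc G$ is unitary from $L^2(\nu)$ onto $\mc H_0$, and $\mc F=\mc G^{-1}\bb P$.
If $f\in\mc L^2_c(w)$, then $\mc Ff=\hat f$.
If $\varphi\in L^2(\nu)$ has compact support, then $\mc G\varphi$ is represented by $g(x)=\int U(x,\cdot)\nu\varphi$.
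\end{lem}

\begin{proof}
The range of the isometry $\mc G$ is closed.
By Lemma \ref{L:key} it contains $\bb P\mc L^2_c(w)$, which is dense in $\mc H_0$.
So it equals $\mc H_0$, and $\mc G^*=\mc G^{-1}\bb P$.
Lemma \ref{L:key} then says that $\mc Ff=\hat f$.

By Lemma \ref{L:lip} the function $g$ is Borel and locally bounded, and Fubini's theorem gives
$$\<f,\mc G\varphi\>=\<\hat f,\varphi\>_\nu=\int f^*wg\qquad\text{for all }f\in\mc L^2_c(w).$$
The choice $f=\chi_I(\mc G\varphi-g)$ shows that $\|\chi_I(\mc G\varphi-g)\|=0$ for each compact interval $I\subset(a,b)$.
\end{proof}

Finally, by \eqref{inter} the self-adjoint operator $\mc G^{-1}T_0\mc G$ has the spectral projections $\varphi\mapsto\chi_B\varphi$.
It is therefore multiplication by $t$, with domain $\{\varphi\in L^2(\nu):t\varphi\in L^2(\nu)\}$.
If $(u,f)\in T$, then $u\in\dom T_0$ and $T_0u=\bb Pf$, whence $\mc Ff=\mc G^{-1}T_0u=t\mc Fu$.

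Together with Lemmas \ref{L:M} and \ref{L:unitary} this establishes the theorem of Ghatasheh and Weikard.

\begin{thm}\label{t:main}
Assume Hypothesis \ref{H}.
Let $T$ be any self-adjoint restriction of $T_{\max}$ and $\nu$ the measure generated by its $M$-function.
\begin{enumerate}
\item The formula $(\mc Ff)(t)=\int U(\cdot,t)^*wf$, for compactly supported $f$, extends to a bounded operator $\mc F:L^2(w)\to L^2(\nu)$ with kernel $\mc H_\infty=\{f:(0,f)\in T\}$.
\item The formula $(\mc G\varphi)(x)=\int U(x,\cdot)\nu\varphi$, for compactly supported $\varphi$, extends to a bounded operator $\mc G:L^2(\nu)\to L^2(w)$ with range $\mc H_0=L^2(w)\ominus\mc H_\infty$.
\item The operator $\mc F$ maps $\mc H_0$ unitarily onto $L^2(\nu)$, with inverse $\mc G$.
\item Every $(u,f)\in T$ satisfies $(\mc Ff)(t)=t(\mc Fu)(t)$ in $L^2(\nu)$.
Conversely, whenever $\varphi$ and $t\varphi$ belong to $L^2(\nu)$, the pair $(\mc G\varphi,\mc G(t\varphi))$ belongs to $T_0\subset T$.
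\end{enumerate}
\end{thm}

\section{An example}
We illustrate the construction with Example I of \cite{GW}.
Let $(a,b)=\bb R$, $n=1$, $J=i$, $q=0$, $w=\delta_0$, and $x_0<0$.
Then $L^2(w)$ is one-dimensional, $P=1$, and $\Lambda=\{\pm2i\}$.
Let $T$ be multiplication by a real number $\tau$.
In a triple of the first kind $u$ equals $u(0)(1+i\tau/2)$ on the negative and $u(0)(1-i\tau/2)$ on the positive half-line.
The balanced function
$$h(x)=\frac1{\tau-\la}\begin{cases}
(1+i\tau/2)(1-i\la/2)&\text{if $x<x_0$,}\\
(1-i\tau/2)(1+i\la/2)&\text{if $x_0<x<0$,}\\
(1-i\tau/2)(1-i\la/2)&\text{if $x>0$}
\end{cases}$$
agrees with such a $u$ near $\pm\infty$ and satisfies $\ell h=\la wh+\delta$.
Thus $(h,\la h,1)$ is admissible for all non-real $\la$, the points of $\Lambda$ included.
Equation \eqref{h} with $\mu=\ol$ gives
$$M(\la)=h(x_0)=\frac{1+\tau\la/4}{\tau-\la},\qquad\text{so that}\quad\nu=(1+\tau^2/4)\delta_\tau.$$
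These are the values found in \cite{GW} from the boundary condition and Green's function.

\appendix
\section{Measures and linear relations}
\subsection{Measures}\label{A.1}
Let $w$ be a non-negative $n\times n$ matrix measure on an open interval, finite on compact sets.
Then $w=\tilde W\tr w$ with a Borel function $\tilde W$ satisfying $0\leq\tilde W\leq\id$.
The space $\mc L^2(w)$ consists of the $\bb C^n$-valued Borel functions with $\|f\|^2=\int f^*\tilde Wf\tr w<\infty$.
For these $wf=\tilde Wf\tr w$ is a measure, finite on compact sets, which is zero precisely when $\|f\|=0$.
The quotient $L^2(w)$ by the functions of norm zero is a Hilbert space with $\<f,g\>=\int f^*wg$, see \cite[Section XIII.5]{DS}.
Truncation shows that the bounded, compactly supported functions are dense.
All this applies to $\nu$ as well, in which case norms and scalar products carry the subscript $\nu$.

If $F$ and $G$ are balanced functions of locally bounded variation, then
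\begin{equation}\label{product}
(FG)'=F'G+FG'
\end{equation}
as measures, see \cite[Theorem 21.67]{HS}.
The measure in a representation of the form \eqref{nev} is uniquely determined by the function represented, see \cite[Appendix A]{BHS}.
This last fact serves only to give a meaning to the phrase ``the measure generated by $M$''.

\subsection{Linear relations}\label{A.2}
A linear relation $T$ in a Hilbert space $\mc H$ is a subspace of $\mc H\times\mc H$.
Its adjoint $T^*$ consists of the pairs $(u,f)$ with $\<u,g\>=\<f,v\>$ for all $(v,g)\in T$.
Suppose $T=T^*$, put $\mc H_\infty=\{f:(0,f)\in T\}$, and let $\bb P$ be the orthogonal projection onto $\mc H_0=\mc H_\infty^\perp$.
Then $T_0=T\cap(\mc H_0\times\mc H_0)$ is a densely defined self-adjoint operator in $\mc H_0$, and $(u,f)\in T$ if and only if $u\in\dom T_0$ and $T_0u=\bb Pf$.
See Arens \cite{Arens} or \cite[Chapter 1]{BHS}.

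The spectral projections $\pi(B)$ of $T_0$ are extended by zero to $\mc H_\infty$, so that $\pi(\bb R)=\bb P$.
For non-real $\la$ the operator $R_\la=\int(t-\la)^{-1}\pi(dt)$ satisfies $(R_\la f,\la R_\la f+f)\in T$ for all $f\in\mc H$.
If $B$ is a bounded Borel set, then $\ran\pi(B)\subset\dom T_0$, $\|(T_0-t)\pi(B)\|\leq\sup_{s\in B}|s-t|$, and
\begin{equation}\label{reduce}
T_0\pi(B)u=\pi(B)f\qquad\text{for all }(u,f)\in T.
\end{equation}

\end{document}
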